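\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}

\newcommand{\Ant}{\mathit{Ant}}
\newcommand{\Suc}{\mathit{Suc}}

\title{On cut elimination for the modal logic $\mathsf{K}^+$\\ with infinitely many assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shamkanov's cut-elimination theorem for a non-well-founded sequent calculus of the modal logic of transitive closure $\mathsf{K}^+$ with an arbitrary set of assumptions. Any single proof uses only finitely many assumptions at each modal depth, and this makes it possible to obtain the theorem from ordinary Kripke models. The argument needs no ordinals, annotations, fixed-point theorems or cut reductions.
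\end{abstract}

\section{Introduction}
\label{s1}

Cuts are usually removed from a proof one at a time, beginning with a topmost one. In a proof with infinite branches there may be no topmost cut, and a limit of correct proofs need not be correct. Both difficulties arise for the modal logic of transitive closure $\mathsf{K}^+$, whose connectives $\Box$ and $\Box^+$ are interpreted by a binary relation and by its transitive closure.

In \cite{Sham24}, Shamkanov extended $\mathsf{K}^+$ by an $\omega$-rule and described the resulting consequence relation by a calculus $\mathsf{S}+\mathsf{cut}$ with non-well-founded proofs, called $\infty$-proofs. Its sequents $\Sigma;\Gamma\Rightarrow\Delta$ carry a possibly infinite set of assumptions $\Sigma$, from which every modal inference may take finitely many formulas. The main result of that article (Theorem~5 of the preprint) says that every provable sequent has an $\infty$-proof that is cut-free and slim, i.e.\ has no repeated side formulas in modal inferences. Our purpose is to prove this statement, for every $\Sigma$, by elementary means.

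The proof in \cite{Sham24} develops the continuous cut elimination of Savateev and Shamkanov \cite{SavSham21}. Proofs are annotated and measured by countable ordinals, and the operations that remove cuts are fixed points of contractive mappings, found by transfinite iteration. Sierra Miranda and Studer \cite{SiSt25} later gave a simpler syntactic proof for sequents without $\Sigma$. It still uses annotations and ordinals: the system is split into a transfinite hierarchy of calculi, and admissibility of cut is lifted to elimination by corecursion.

For sequents without $\Sigma$ there is also a semantic route, as is remarked in \cite{SiSt25}, since the cut-free calculus is then Kripke complete \cite[Section~3]{Sham25}. Completeness theorems of this kind were proved earlier by Bucheli, Kuznets and Studer \cite{BKS10}, by Doczkal and Smolka \cite{DoSmo12} and by Rooduijn \cite{Roo21}. For infinite $\Sigma$, the direct analogue is false. A sequent may be true in all Kripke models of $\Sigma$ and yet be unprovable, even with cuts (see Section~\ref{s3}).

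We get around this obstacle by letting the semantics depend on the given proof. By K\H{o}nig's lemma, an $\infty$-proof uses only a finite set $\Sigma_n$ of assumptions at modal depth $n$. Its conclusion therefore holds at a world as soon as, for each $n$, the set $\Sigma_n$ is true $n$ steps away. On the other hand, a finite set $\Sigma_n$ fits into one modal inference, so the usual countermodel construction can be made to meet this requirement. Slimness comes from the construction itself, and no weakening, inversion or contraction lemmas are needed.

Slicing a proof at its modal inferences is a familiar device \cite{SavSham21,Sham24}, and our soundness proof is the standard argument by descent. Our countermodel is a streamlined form of the one in \cite{Sham25}, to which the gluing step in Lemma~\ref{truth} should be credited; models made of unprovable sequents also appear in \cite{Roo21}. What we add is the choice of assumptions by depth, which extends these arguments to arbitrary $\Sigma$. The proof is semantic. It gives the full statement of the theorem, but, unlike \cite{Sham24,SiSt25}, it does not describe a procedure of cut reductions.

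We recall the calculus in Section~\ref{s2}, prove soundness in Section~\ref{s3} and construct countermodels in Section~\ref{s4}. In Section~\ref{s5}, we deduce the cut-elimination theorem and note that the same argument produces regular proofs when $\Sigma$ is finite.

\section{The sequent calculus and its $\infty$-proofs}
\label{s2}

In this section, we fix the definitions, all of which come from \cite{Sham24}.

\emph{Formulas} are given by the grammar $A::=p\mid\bot\mid(A\to A)\mid\Box A\mid\Box^+A$, where $p$ ranges over propositional variables. A \emph{sequent} $\Sigma;\Gamma\Rightarrow\Delta$ consists of a set of formulas $\Sigma$ and two finite multisets of formulas, the \emph{antecedent} $\Gamma$ and the \emph{succedent} $\Delta$. No rule changes $\Sigma$. We therefore fix an arbitrary $\Sigma$ and usually write just $\Gamma\Rightarrow\Delta$.

The \emph{initial sequents} of $\mathsf{S}$ are $\Gamma,p\Rightarrow p,\Delta$ and $\Gamma,\bot\Rightarrow\Delta$. There are two \emph{implication rules}
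\[
(\to_{\mathsf L})\;\frac{\Gamma,B\Rightarrow\Delta\qquad\Gamma\Rightarrow A,\Delta}{\Gamma,A\to B\Rightarrow\Delta}\,,
\qquad
(\to_{\mathsf R})\;\frac{\Gamma,A\Rightarrow B,\Delta}{\Gamma\Rightarrow A\to B,\Delta}
\]
and two \emph{modal rules}
\begin{gather*}
(\Box)\;\frac{\Sigma',\Lambda,\Pi,\Box^+\Pi\Rightarrow A}{\Phi,\Box\Lambda,\Box^+\Pi\Rightarrow\Box A,\Psi}\,,\\[1ex]
(\Box^+)\;\frac{\Sigma',\Lambda,\Pi,\Box^+\Pi\Rightarrow A\qquad\Sigma',\Lambda,\Pi,\Box^+\Pi\Rightarrow\Box^+A}{\Phi,\Box\Lambda,\Box^+\Pi\Rightarrow\Box^+A,\Psi}\,.
\end{gather*}
Here commas denote multiset union, modal connectives apply to multisets elementwise, and $\Sigma'$ is a finite subset of $\Sigma$, whose members are said to be \emph{used} by the inference. The displayed formula $\Box A$ or $\Box^+A$ in the conclusion is \emph{principal}. A modal inference is \emph{slim} if neither $\Lambda$ nor $\Pi$ has repeated elements. The calculus $\mathsf{S}+\mathsf{cut}$ has the additional rule
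\[
(\mathsf{cut})\;\frac{\Gamma\Rightarrow A,\Delta\qquad\Gamma,A\Rightarrow\Delta}{\Gamma\Rightarrow\Delta}\,.
\]

An \emph{$\infty$-proof} of a sequent is a finite or infinite tree of inferences of $\mathsf{S}+\mathsf{cut}$ with this sequent at the root and initial sequents at the leaves, in which each infinite branch satisfies the following \emph{branch condition}:\footnote{This restates conditions (a)--(d) on tails of branches in \cite[Section~3]{Sham24}.}
\begin{quote}
the branch passes through infinitely many modal inferences, and there is a formula $A$ such that all but finitely many of these passages lead to the right premise of an application of $(\Box^+)$ with the principal formula $\Box^+A$.
\end{quote}
We write $\mathsf{S}+\mathsf{cut}\vdash\Sigma;\Gamma\Rightarrow\Delta$ if the sequent has an $\infty$-proof. An $\infty$-proof is \emph{cut-free} if it does not use $(\mathsf{cut})$, \emph{slim} if all its modal inferences are slim, and \emph{regular} if it has finitely many subtrees up to isomorphism.

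\section{Depths, selections and soundness}
\label{s3}

In this section, we show that an $\infty$-proof, with or without cuts, is sound under finitely many assumptions at each distance from a given world.

A \emph{Kripke model} is a set of worlds $W$ with a binary relation $R$ and a valuation of variables. If $wRv$, then $v$ is a \emph{successor} of $w$. We write $wR^nv$ if there is an $R$-path of exactly $n$ steps from $w$ to $v$. The connectives $\bot$ and $\to$ are classical, $w\vDash\Box A$ means that $A$ is true at all successors of $w$, and $w\vDash\Box^+A$ means that $v\vDash A$ whenever $wR^nv$ and $n\geqslant1$. Thus
\begin{equation}\label{unfold}
w\vDash\Box^+A\ \text{ and }\ wRv\quad\Longrightarrow\quad v\vDash A\ \text{ and }\ v\vDash\Box^+A.
\end{equation}
A world \emph{refutes} $\Gamma\Rightarrow\Delta$ if it makes all of $\Gamma$ true and all of $\Delta$ false.

A \emph{selection} is a sequence $(\Sigma_n)_{n\geqslant1}$ of finite subsets of $\Sigma$. A world $r$ \emph{obeys} the selection if, for every $n\geqslant 1$, all formulas of $\Sigma_n$ are true at all $v$ with $rR^nv$.

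\begin{propos}\label{sound}
If $\Gamma\Rightarrow\Delta$ has an $\infty$-proof, then there is a selection such that, in any Kripke model, no world obeying it refutes $\Gamma\Rightarrow\Delta$.
\end{propos}
\begin{proof}
Let $\pi$ be the $\infty$-proof. The \emph{depth} of a node is the number of modal inferences passed on the way from the root to this node. The nodes of depth at most $n$ form a finitely branching tree, which has no infinite branch by the branch condition. By K\H{o}nig's lemma, this tree is finite. Hence the set $\Sigma_n$ of all assumptions used by modal inferences with premises of depth $n$ is finite. This defines the selection.

Suppose that a world $r$ obeys it and refutes $\Gamma\Rightarrow\Delta$. For $w\nvDash\Box^+A$, let $d_A(w)$ be the least $k\geqslant1$ such that $A$ is false at some $v$ with $wR^kv$. We move up through $\pi$, keeping at each node a world $w$ such that $w$ refutes the sequent of the node and $rR^nw$, where $n$ is the depth of the node. We start at the root with $w=r$. Initial sequents cannot be refuted, so the current node is always the conclusion of an inference.

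If the inference is $(\to_{\mathsf L})$, $(\to_{\mathsf R})$ or $(\mathsf{cut})$, then $w$ refutes one of its premises. For $(\mathsf{cut})$, this is the left premise if the cut formula is false at $w$, and the right one otherwise. We move to that premise and keep $w$.

If the inference is modal, then its premises have depth $n+1$, and their antecedent $\Sigma',\Lambda,\Pi,\Box^+\Pi$ is true at every successor of $w$. For $\Sigma'$, this holds because $\Sigma'\subseteq\Sigma_{n+1}$ and $r$ obeys the selection. For the other formulas, it follows by (\ref{unfold}) from the truth of $\Box\Lambda,\Box^+\Pi$ at $w$. The principal formula is false at $w$, and we proceed as follows.
\begin{itemize}
\item If it is $\Box A$, or if it is $\Box^+A$ and $d_A(w)=1$, we pass to a successor where $A$ is false and move to the premise with the succedent $A$.
\item If it is $\Box^+A$ and $d_A(w)>1$, we pass to the next world $v$ on a path that witnesses $d_A(w)$ and move to the right premise. Here $v\nvDash\Box^+A$ and $d_A(v)<d_A(w)$.
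\end{itemize}

We obtain an infinite branch of $\pi$. Let $A$ be the formula provided for it by the branch condition. From some point on, each modal step decreases the natural number $d_A(w)$, and all other steps leave $w$ unchanged. Since there are infinitely many modal steps, this is a contradiction.
\end{proof}

The following example explains why selections are needed. Let $\Sigma=\{p\to\Box^kq\mid k\geqslant1\}$. The formula $F=\Box(p\to\Box^+q)$ is true at any world whose successors satisfy $\Sigma$. Given a selection, however, choose $m$ greater than every exponent $k$ that occurs in $\Sigma_1$. Consider the chain $0\,R\,1\,R\,2\,R\dotsb$ in which $p$ is true only at $1$ and $q$ is false only at $m+2$. The world $0$ obeys the selection and falsifies $F$. By Proposition~\ref{sound}, the sequent $\Sigma;{}\Rightarrow F$ has no $\infty$-proof.

\section{Open branches and countermodels}
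\label{s4}

In this section, we fix an arbitrary selection $(\Sigma_n)_{n\geqslant1}$ and construct one model that refutes all sequents without slim cut-free $\infty$-proofs.

Call a sequent \emph{good} if it has a slim cut-free $\infty$-proof, and \emph{bad} otherwise. Initial sequents are good. If all premises of an implication inference or of a slim modal inference are good, then so is the conclusion, because the branch condition is not affected by a finite initial part of a branch.

For each sequent $S$, fix a tree $T(S)$ obtained by applying the implication rules to $S$ backwards as long as possible. This tree is finite, since a premise has fewer occurrences of $\to$ than the conclusion. An \emph{open branch of $S$} is a branch of $T(S)$ from the root to a leaf that carries a bad sequent. If all leaves of $T(S)$ are good, then $S$ is good. Hence \emph{every bad sequent has an open branch}.

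The worlds of our model are all pairs $w=(n,\beta)$, where $n\in\mathbb{N}$ and $\beta$ is an open branch of some sequent. Let $S_w$ be the last sequent of $\beta$; it is bad. Let $\Ant(w)$ and $\Suc(w)$ be the sets of formulas that belong to some antecedent and to some succedent on $\beta$, respectively. Going up along $\beta$, every implication is eventually decomposed and every other formula is retained. Therefore:
\begin{itemize}
\item[(i)] if $A\to B\in\Ant(w)$, then $A\in\Suc(w)$ or $B\in\Ant(w)$; if $A\to B\in\Suc(w)$, then $A\in\Ant(w)$ and $B\in\Suc(w)$;
\item[(ii)] a member of $\Ant(w)$ (of $\Suc(w)$) that is not an implication belongs to the antecedent (the succedent) of $S_w$.
\end{itemize}

For $w=(n,\beta)$, define two finite sets and a multiset:
\begin{gather*}
\Lambda_w=\{B\mid\Box B\in\Ant(w)\},\qquad\Pi_w=\{B\mid\Box^+B\in\Ant(w)\},\\
\Theta_w=\Sigma_{n+1},\Lambda_w,\Pi_w,\Box^+\Pi_w.
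\end{gather*}
By (ii), if $\Box A\in\Suc(w)$ or $\Box^+A\in\Suc(w)$, then
\begin{equation}\label{step}
\frac{\Theta_w\Rightarrow A}{S_w}
\qquad\text{or}\qquad
\frac{\Theta_w\Rightarrow A\qquad\Theta_w\Rightarrow\Box^+A}{S_w}\,,
\end{equation}
respectively, is a slim modal inference with that principal formula. Any further copies of formulas in the antecedent of $S_w$ go to the context $\Phi$.

We complete the definition of the model by putting, for $w=(n,\beta)$ and $v=(m,\gamma)$,
\begin{align*}
wRv\ &\Longleftrightarrow\ m=n+1\text{ and all members of $\Theta_w$ belong to $\Ant(v)$},\\
w\vDash p\ &\Longleftrightarrow\ p\in\Ant(w).
\end{align*}
The next property is immediate from the definition of $R$:
\begin{itemize}
\item[(iii)] if $w=(n,\beta)$ and $\gamma$ is an open branch of $\Theta_w\Rightarrow C$, then $v=(n+1,\gamma)$ is a successor of $w$ and $C\in\Suc(v)$.
\end{itemize}

\begin{lemma}\label{truth}
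For every formula $F$ and every world $w$, if $F\in\Ant(w)$, then $w\vDash F$, and if $F\in\Suc(w)$, then $w\nvDash F$.
\end{lemma}
\begin{proof}
We argue by induction on $F$, for all worlds at once.

Case 1: $F$ is a variable or $\bot$. The sequent $S_w$ is bad, so it is not initial. By (ii), $\bot\notin\Ant(w)$, and no variable lies in both $\Ant(w)$ and $\Suc(w)$. The claim follows.

Case 2: $F$ is an implication. Apply (i) and the induction hypothesis.

In the remaining cases, $F$ is $\Box A$ or $\Box^+A$. We first note that, for every world $u$,
\begin{equation}\label{key}
u\vDash\Box A\quad\Longrightarrow\quad\text{the sequent $\Theta_u\Rightarrow A$ is good.}
\end{equation}
Indeed, if this sequent is bad, it has an open branch. By (iii), $u$ then has a successor $v$ with $A\in\Suc(v)$, and $v\nvDash A$ by the induction hypothesis.

Case 3: $F=\Box A$. If $F\in\Ant(w)$, then $A\in\Ant(v)$ for every successor $v$ of $w$, and $w\vDash F$ by the induction hypothesis. If $F\in\Suc(w)$ and $w\vDash F$, then (\ref{key}) and the first inference in (\ref{step}) show that $S_w$ is good, a contradiction.

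Case 4: $F=\Box^+A$. If $F\in\Ant(w)$, then both $A$ and $F$ lie in $\Ant(v)$ for every successor $v$ of $w$. By iteration, the same holds whenever $wR^kv$ and $k\geqslant1$. Hence $w\vDash F$ by the induction hypothesis.

It remains to show that the set
\[
X=\{u\mid\Box^+A\in\Suc(u)\text{ and }u\vDash\Box^+A\}
\]
is empty. For each $u=(n,\beta)$ in $X$, we build a tree $D_u$, starting with the slim inference
\[
(\Box^+)\;\frac{\Theta_u\Rightarrow A\qquad\Theta_u\Rightarrow\Box^+A}{S_u}\,.
\]
Since $u\vDash\Box A$, the left premise is good by (\ref{key}), and we attach a slim cut-free $\infty$-proof to it. At the right premise, we place the tree $T(\Theta_u\Rightarrow\Box^+A)$ and attach slim cut-free $\infty$-proofs to its good leaves. Each bad leaf ends an open branch $\gamma$ and so carries the sequent $S_v$, where $v=(n+1,\gamma)$. By (iii) and (\ref{unfold}), this world $v$ again belongs to $X$.

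Suppose $w\in X$. Take $D_w$, replace each bad leaf by the corresponding tree $D_v$, do the same with the new bad leaves, and so on. In the limit, we get a cut-free tree of inferences with the root $S_w$, in which all modal inferences are slim and all leaves are initial. Consider an infinite branch of this tree. If it enters one of the attached $\infty$-proofs, it stays there and satisfies the branch condition. Otherwise, it runs through infinitely many trees $D_u$. In each of them it passes exactly one modal inference, which has the principal formula $\Box^+A$, and goes to the right premise. So the branch condition holds again. Thus $S_w$ is good, a contradiction.
\end{proof}

\begin{propos}\label{counter}
If $\Gamma\Rightarrow\Delta$ is bad, then, for every selection, some world of some Kripke model obeys the selection and refutes $\Gamma\Rightarrow\Delta$.
\end{propos}
\begin{proof}
In the model above, take $r=(0,\beta)$, where $\beta$ is an open branch of $\Gamma\Rightarrow\Delta$. By Lemma~\ref{truth}, $r$ refutes this sequent. If $rR^nv$ and $n\geqslant1$, then $v$ is a successor of a world with the first component $n-1$, so $\Sigma_n\subseteq\Ant(v)$. By the same lemma, all formulas of $\Sigma_n$ are true at $v$.
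\end{proof}

\section{Elimination of cuts and regular $\infty$-proofs}
\label{s5}

We now put the two propositions together. Recall that the set $\Sigma$ is arbitrary.

\begin{theorem}[cut elimination]\label{main}
Every sequent $\Sigma;\Gamma\Rightarrow\Delta$ provable in $\mathsf{S}+\mathsf{cut}$ has a slim cut-free $\infty$-proof.
\end{theorem}
\begin{proof}
By Proposition~\ref{sound}, there is a selection such that no world obeying it refutes the sequent. By Proposition~\ref{counter}, applied to this selection, the sequent is not bad.
\end{proof}

In \cite{Sham24}, the theorem is applied to obtain regular proofs from finitely many assumptions. This consequence can also be read off the construction above.

\begin{propos}
If $\Sigma$ is finite, then the $\infty$-proof in Theorem~\ref{main} can be chosen regular.
\end{propos}
\begin{proof}
Take $\Sigma_n=\Sigma$ for all $n$. A world that obeys this selection obeys every selection. By Proposition~\ref{sound}, it is therefore enough to repeat Section~\ref{s4} for this selection, now calling a sequent good if it has a \emph{regular} slim cut-free $\infty$-proof. The only new point is that the tree glued together in Case~4 must be regular.

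Fix one such $\infty$-proof for each good sequent, and always attach that one. By (ii), the multiset $\Theta_u$ now depends only on $S_u$, and hence so does $D_u$. In the gluing that starts from $D_w$, all sets $\Lambda_u$ and $\Pi_u$ consist of subformulas of formulas from $\Sigma$ and $S_w$. So only finitely many trees $T(\Theta_u\Rightarrow\Box^+A)$ occur, and with them finitely many sequents $S_u$ and finitely many attached $\infty$-proofs. A subtree of the glued tree is either a subtree of an attached regular $\infty$-proof or is determined by a sequent $S_u$ and one of the finitely many other nodes of $D_u$. Hence the glued tree is regular.
\end{proof}

\end{document}
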